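\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremlet}{Theorem}
\renewcommand{\thetheoremlet}{\Alph{theoremlet}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{definitionnonum}{Definition}
\newtheorem*{remarknonum}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\title[Submanifolds of Random Manifolds]{Submanifolds of Random Manifolds are Geodesic only along Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq 3$ we show that, for an open and dense set of Riemannian metrics on any $n$--manifold, the second fundamental form of every submanifold of dimension between $2$ and $n-1$ vanishes only on a set of locally finite length. This holds in the $C^q$--topology exactly when $q\geq n$. We also find the exact range of $q$ in which an open and dense set of metrics has no totally geodesic submanifolds. This corrects the case $q=2$ of a theorem of Murphy and Wilhelm. Finally, we answer their question about openness in the negative.
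\end{abstract}

\maketitle

Every Riemannian $n$--manifold has submanifolds of each dimension $k\in\{2,\dots,n-1\}$ whose second fundamental form vanishes along a curve. Indeed, in Fermi coordinates around a geodesic segment, any coordinate $k$--plane containing the axis will do. Spivak expected that for a metric chosen at random the second fundamental form never vanishes identically (\cite{Sp}, p.~39), and Tsukada gave examples of such metrics on $3$--dimensional Lie groups \cite{Ts}.

Murphy and Wilhelm \cite{MW} stated that on a compact manifold of dimension $\geq4$, the metrics without nontrivial totally geodesic submanifolds contain a set that is open and dense in the $C^q$--topology, for each finite $q\geq 2$. In dimension $3$, Bryant sketched a local argument \cite{Br}. Lytchak and Petrunin \cite{LP} showed that in all dimensions $\geq 3$ these metrics contain a dense $G_\delta$ in the $C^2$--topology, and their argument gives an open and dense set when $q$ is large. El-Hasan and Wilhelm \cite{EW} obtained an open and dense set on compact $3$--manifolds for $q\geq3$.

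These results say that the zero set of the second fundamental form has no interior. We prove that it is no larger than the Fermi example forces it to be, and we determine the topologies in which this is so. Call a point of a submanifold \emph{geodesic} if the second fundamental form vanishes there. By \emph{length} we mean $1$--dimensional Hausdorff measure.

\begin{theoremlet}\label{A}
Let $M$ be a smooth manifold of dimension $n\geq3$. Let $\mathcal F(M)$ be the set of Riemannian metrics on $M$ for which the geodesic points of every smooth immersed submanifold $\Sigma$, with $2\leq\dim\Sigma\leq n-1$, form a subset of $\Sigma$ of locally finite length. Then $\mathcal F(M)$ has dense interior in the $C^q$--topology if and only if $q\geq n$.
\end{theoremlet}

Neither $M$ nor $\Sigma$ has to be compact or complete, and $q=\infty$ is allowed. For the generic metrics that we find, the geodesic points are also locally covered by finitely many smooth $1$--dimensional submanifolds.

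For the weaker property of having no totally geodesic submanifolds, the threshold does not depend on $n$.

\begin{theoremlet}\label{B}
Let $M$ be a smooth manifold of dimension $n\geq 3$. For $2\leq k\leq n-1$, let $\mathcal T_k(M)$ be the set of metrics with no immersed totally geodesic $k$--dimensional submanifold. Set $q_2=3$, and $q_k=2$ for $k\geq3$.
\begin{enumerate}
\item If $q\geq q_k$, then $\mathcal T_k(M)$ has dense interior in the $C^q$--topology.
\item If $q<q_k$, then $\mathcal T_k(M)$ has empty interior in the $C^q$--topology.
\item Neither $\mathcal T_k(M)$ nor $\bigcap_k\mathcal T_k(M)$ is open in any $C^q$--topology, $q\leq\infty$.
\end{enumerate}
\end{theoremlet}

For compact $M$ and finite $q$, Part 1 is contained in the statements of \cite{MW} and \cite{EW}. Part 2 shows that the range $q\geq3$ in \cite{EW} is optimal, and that \emph{the main theorem of \cite{MW} is false for $q=2$}. Part 3 answers the question raised at the end of the introduction of \cite{MW}.

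With more derivatives, the positive half of Theorem \ref{A} extends to umbilic points and to families.

\begin{theoremlet}\label{C}
Let $M$ be a smooth manifold of dimension $n\geq3$, and define $\mathcal F^\circ(M)\subset\mathcal F(M)$ by replacing geodesic points with umbilic points in Theorem \ref{A}. Then $\mathcal F^\circ(M)$ has dense interior in the $C^q$--topology for all $q\geq2n$. Moreover, for every closed manifold $\Lambda$, a $C^\infty$--open and dense set of smooth families $\{g_\lambda\}_{\lambda\in\Lambda}$ lies entirely in $\mathcal F^\circ(M)$.
\end{theoremlet}

In particular, the metrics that have a nontrivial totally umbilic submanifold are of infinite codimension. We have not determined the optimal range of $q$ in Theorem \ref{C}.

The proofs are organized around the following notion.

\begin{definitionnonum}
Let $2\leq j\leq k\leq n-1$ and $q\geq1$. The $q$--jet of a metric at $p$ is $(j,k)$--special if there are germs of submanifolds $S^j\subset\Sigma^k$ through $p$ so that all components of the second fundamental form of $\Sigma$, regarded as functions on $S$, have vanishing $(q-1)$--jet at $p$.
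\end{definitionnonum}

Section \ref{notation} fixes notation. In Section \ref{obstruction} we show that the $(2,k)$--special jets have codimension at least
\[
q^2-(n-2)q-2,
\]
which exceeds $n$ when $q=n$. The set of geodesic points need not be a submanifold, so this count alone does not bound its size. We therefore carry out the count over arbitrary fields containing $\C$, and apply it at the generic point of a component of the formal zero set. This shows that the formal zero set has dimension at most one, and the Malgrange preparation theorem then bounds the length. In Section \ref{global} we deduce the positive assertions by transversality. Section \ref{creating} completes the proof of Theorem \ref{B}. In Section \ref{construction} we show that for $q<n$, special jets persist under perturbation of a suitable model metric, which completes the proof of Theorem \ref{A}.

\begin{remarknonum}
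The main theorem of \cite{MW} is deduced from the assertion that generic metrics have no ``partially geodesic'' planes, that is, no planes $P$ invariant under $R(\cdot,v)v$ for all $v\in P$. However, a $2$--plane that maximizes the sectional curvature at a point always has this property (see Section \ref{creating}). The deformation in \cite{MW} destroys the property for a given plane, but does not prevent a nearby plane from acquiring it. No result of \cite{MW}, \cite{LP} or \cite{EW} is used below.
\end{remarknonum}

\begin{remarknonum}
Combining a codimension count in a jet space with Thom transversality is the method of \cite[Appendix A]{LP}, where it is applied to Jacobi operators along a geodesic. The use of the preparation theorem to estimate the measure of a zero set follows B\"ar \cite{Ba}.
\end{remarknonum}

\section{Notations and Conventions}\label{notation}

Manifolds are second countable and without boundary. Metrics and submanifolds are $C^\infty$, and spaces of metrics carry the Whitney topologies. The curvature tensor is normalized so that $R(X,Y,Y,X)$ is the sectional curvature when $X,Y$ are orthonormal.

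Given $2\leq j\leq k\leq n-1$, we set
\[
c=n-k,\qquad m=k-j,\qquad N_r=\binom{r+j}{j},
\]
so $N_r$ is the number of monomials of degree $\leq r$ in $j$ variables. We split coordinates as $x=(s,t,y)\in\R^j\times\R^m\times\R^c$ and write $z=(s,t)$. The indices $a,b$ refer to $s$; $\alpha,\beta$ to $t$; $i,i',l$ to $z$; and $\mu,\nu$ to $y$. Repeated indices are summed. The \emph{standard flag} is $\{t=0,\,y=0\}\subset\{y=0\}$.

We view the second fundamental form $\Pi$ of $\Sigma$ as taking values in $TM/T\Sigma$. For a graph $y=U(z)$, with tangent frame $X_i=\partial_i+\partial_iU^\mu\,\partial_\mu$, its components are
\begin{equation}\label{graph}
\Pi^\mu_{il}=\partial_i\partial_lU^\mu+(dy^\mu-dU^\mu)\big(\Gamma(X_i,X_l)\big),
\end{equation}
where $\Gamma$ is the Christoffel symbol. The umbilic points are the zeros of the trace-free part $\Pi^\circ$. For $U=0$ we get
\begin{equation}\label{linear}
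\Pi^\mu_{il}=-\tfrac12\,g^{\mu\nu}\partial_\nu g_{il}+\big(\text{terms determined by }g|_{y=0}\big).
\end{equation}
The block $(g^{\mu\nu})$ of $g^{-1}$ is invertible exactly when the block $(g_{il})$ of $g$ is.

Fix a compactly supported smooth function $\chi$ on $\R^n$ that equals $1$ near $0$, and set $\chi_\varepsilon(x)=\chi(x/\varepsilon)$. By Taylor's theorem and the Leibniz rule, for a smooth tensor $h$ and $q\leq\infty$,
\begin{equation}\label{cutoff}
\text{if the $q$--jet of $h$ at $0$ vanishes, then }\chi_\varepsilon h\to0\text{ in }C^q\text{ as }\varepsilon\to0.
\end{equation}

Let $\K$ be a field containing $\C$. A \emph{formal metric} over $\K$ is a symmetric $n\times n$ matrix $g$ over $\K[[x]]$ with $\det g(0)\neq0$. Its $q$--jet is a point of an affine space $J^q(\K)$. A \emph{formal flag} $S\subset\Sigma$ is the image of the standard flag under a formal change of coordinates fixing $0$. We call the $q$--jet of $g$ $(j,k)$--special if there is a formal flag so that $g(0)$ is nondegenerate on $T_0\Sigma$ and the components of $\Pi$ have vanishing $(q-1)$--jet on $S$. By (\ref{graph}) this depends only on the $q$--jet of $g$. We do not require $g(0)$ to be nondegenerate on $T_0S$.

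Let $\mathcal B(j,k,q)\subset J^q(\C)$ be the Zariski closure of the set of $(j,k)$--special jets. Define $\mathcal B^\circ(j,k,q)$ in the same way, using $\Pi^\circ$ in place of $\Pi$. Both sets are invariant under changes of coordinates. So it makes sense to ask whether the jet $\mathrm{j}^q_pg$ of a Riemannian metric at $p\in M$ lies in them.

\section{The Local Obstruction}\label{obstruction}

The goal of this section is the following pointwise statement.

\begin{proposition}\label{pointwise}
Suppose that $\mathrm{j}^q_pg\notin\mathcal B(2,k,q)$, and let $\Sigma$ be a $k$--dimensional submanifold through $p$. Then in some neighborhood of $p$, the geodesic points of $\Sigma$ have finite length and lie in finitely many smooth $1$--dimensional submanifolds. If $\mathrm{j}^q_pg\notin\mathcal B^\circ(2,k,q)$, the same is true of the umbilic points.
\end{proposition}

It follows at once from Lemmas \ref{krull} and \ref{length} below. We begin by counting special jets. Set
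\begin{align*}
E(j,k,q)={}&c\left[\binom{k+1}2-\binom{m+1}2\right]N_{q-1}\\
&-c\,(N_{q+1}-1)-cmN_q-m\,(N_{q-1}-1),\\
E^\circ(j,k,q)={}&E(j,k,q)-cN_{q-1}.
\end{align*}

\begin{lemma}\label{count}
\begin{enumerate}
\item The codimension of $\mathcal B(j,k,q)$ in $J^q(\C)$ is at least $E(j,k,q)$.
\item A complex polynomial that vanishes on $\mathcal B(j,k,q)$ vanishes on every $(j,k)$--special $q$--jet over every field $\K\supset\C$.
\end{enumerate}
The same statements hold for $\Pi^\circ$, $\mathcal B^\circ$ and $E^\circ$.
\end{lemma}

\begin{proof}
Let $Y(\K)$ be the set of jets that are special with respect to the standard flag. It is defined by polynomial equations and inequations with rational coefficients. Fix the $q$--jet of $g|_{y=0}$. By (\ref{linear}), the $(q-1)$--jet of $\Pi(s,0)$ is then a surjective affine function of the coefficients of the monomials $s^\gamma y^\nu$, $|\gamma|\leq q-1$, in the $g_{il}$. Hence
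\[
\operatorname{codim}Y(\C)=c\binom{k+1}2N_{q-1}.
\]
For $\Pi^\circ$ the codimension is smaller by $cN_{q-1}$.

Let $\Phi(\K)$ be the affine space of polynomial automorphisms
\[
\varphi(s,t,y)=\big(s,\;t+\tau(s),\;y+u(s,t)\big),
\]
where
\begin{equation}\label{u}
u=\eta(s)+w_\alpha(s)\,t^\alpha+\tfrac12C_{\alpha\beta}(s)\,t^\alpha t^\beta,\qquad C_{\alpha\beta}=C_{\beta\alpha},
\end{equation}
the degrees of $\eta,w,C,\tau$ are at most $q+1,q,q-1,q-1$ respectively, and $\eta(0)=0$, $\tau(0)=0$. Then
\[
\dim\Phi=c\left[N_{q+1}-1+mN_q+\binom{m+1}2N_{q-1}\right]+m\,(N_{q-1}-1).
\]
We claim that, up to a permutation of the coordinates, the special jets over $\K$ are exactly the jets $\varphi_*g$ with $\varphi\in\Phi(\K)$ and $g\in Y(\K)$.

Such jets are clearly special. Conversely, suppose that $g$ is special with respect to $S\subset\Sigma$. After permuting coordinates, $\Sigma$ is a graph $y=U(s,t)$, and $S$ is given in $\Sigma$ by $t=\hat\tau(s)$. Let $\tau$ be the truncation of $\hat\tau$ to degree $q-1$. Since $\tau\equiv\hat\tau$ modulo $(s)^q$, we still have $\Pi(s,\tau(s))\in(s)^q$. Let $u$ be obtained from $U(s,t+\tau(s))$ by discarding all monomials in the ideal $(t)^3+(s,t)^{q+2}$. Along $t=\tau(s)$, the derivatives of order $\leq2$ of $U(s,t)$ and of $u(s,t-\tau(s))$ agree modulo $(s)^q$. So by (\ref{graph}), $g$ is special with respect to the image of the standard flag under the corresponding $\varphi\in\Phi(\K)$. That is, $\varphi^*g\in Y(\K)$. The same argument applies to $\Pi^\circ$, and the claim is proven.

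The map $(\varphi,g)\mapsto\varphi_*g$ is polynomial, so $\operatorname{codim}\mathcal B\geq\operatorname{codim}Y-\dim\Phi$. This is Part 1. By the Nullstellensatz, a complex polynomial that vanishes on $\Phi(\C)\times Y(\C)$ also vanishes on $\Phi(\K)\times Y(\K)$. This gives Part 2.
\end{proof}

\begin{lemma}\label{krull}
Suppose that $\mathrm{j}^q_pg\notin\mathcal B(2,k,q)$. Choose coordinates in which $p=0$ and $\Sigma=\{y=0\}$, and let $I\subset\C[[z]]$ be the ideal generated by the Taylor series of the $\Pi^\mu_{il}$. Then $\C[[z]]/I$ has Krull dimension at most $1$. The same holds for $\mathcal B^\circ$ and $\Pi^\circ$.
\end{lemma}

\begin{proof}
The two cases have the same proof. We replace $g$ by its Taylor series. Suppose that $\mathfrak p\supset I$ is a prime ideal and that $\mathcal A=\C[[z]]/\mathfrak p$ has dimension $d\geq2$. Let $\K$ be the fraction field of $\mathcal A$, let $\m$ be the maximal ideal of $\C[[z]]$, and write $\bar f$ for the class in $\mathcal A$ of $f\in\C[[z]]$.

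By the Cohen structure theorem \cite[Theorem 29.4]{Ma}, $\mathcal A$ is a finite module over a power series subring $\C[[\bar f_1,\dots,\bar f_d]]$. The partial derivatives with respect to $\bar f_1$ and $\bar f_2$ extend uniquely to derivations $D_1,D_2$ of $\K$, and these commute. They satisfy the chain rule
\begin{equation}\label{chain}
D_a\bar f=\sum_i\overline{\partial_if}\;D_a\bar z_i,\qquad f\in\C[[z]].
\end{equation}
Indeed, by finiteness, the difference of the two sides is a derivation from $\C[[z]]$ to a finitely generated $\mathcal A$--submodule $\mathcal N$ of $\K$. It vanishes on polynomials and maps $\m^{r+1}$ into $\m^r\mathcal N$. So its image lies in $\bigcap_r\m^r\mathcal N$, which is $0$ by Krull's intersection theorem. Applying (\ref{chain}) to $f_1$ and $f_2$ shows that the matrix $(D_a\bar z_i)$ has rank $2$.

Consider the ring homomorphisms
\begin{align*}
\theta&:\K\to\K[[\xi_1,\xi_2]],&\theta(\kappa)&=\sum_\gamma\frac{D^\gamma\kappa}{\gamma!}\,\xi^\gamma,\\
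\sharp&:\C[[z]]\to\K[[Z_1,\dots,Z_k]],&f^\sharp&=\sum_\gamma\frac{\overline{\partial^\gamma f}}{\gamma!}\,Z^\gamma.
\end{align*}
Set $\zeta_i=\theta(\bar z_i)-\bar z_i$. Then $\zeta(0)=0$ and $d\zeta(0)$ has rank $2$, so $Z=\zeta(\xi)$ is a smooth formal surface over $\K$. Let $\Delta(f)=f^\sharp(\zeta)-\theta(\bar f)$. This series has no constant term, and by (\ref{chain}),
\[
\frac{\partial}{\partial\xi_a}\Delta(f)=\sum_i\Delta(\partial_if)\,\frac{\partial\zeta_i}{\partial\xi_a}.
\]
By induction on the order of vanishing, $\Delta(f)=0$ for all $f$. In particular,
\begin{equation}\label{onsurface}
f^\sharp(\zeta)=0\quad\text{for all }f\in\mathfrak p.
\end{equation}

Extend $\sharp$ to a homomorphism $\C[[z,y]]\to\K[[Z,y]]$ by applying it to the coefficient of each monomial in $y$. It commutes with partial derivatives. The determinants of $g(z,0)$ and of its block $(g_{il}(z,0))$ are units in $\C[[z]]$. Hence $g^\sharp$ is a formal metric over $\K$ that is nondegenerate on $\{y=0\}$, and the second fundamental form of $\{y=0\}$ for $g^\sharp$ is $\Pi^\sharp$. By (\ref{onsurface}), $\Pi^\sharp$ vanishes on our formal surface. So the $q$--jet of $g^\sharp$ is $(2,k)$--special over $\K$.

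The coordinates of this jet are the classes in $\mathcal A$ of the series $\partial_x^\gamma g(z,0)/\gamma!$, $|\gamma|\leq q$. By Part 2 of Lemma \ref{count}, they satisfy every polynomial equation of $\mathcal B(2,k,q)$. Reducing modulo the maximal ideal of $\mathcal A$, we find that $\mathrm{j}^q_0g$ satisfies these equations too. This is a contradiction.
\end{proof}

\begin{lemma}\label{length}
Let $f_1,\dots,f_N$ be smooth real functions near $0\in\R^k$ whose Taylor series generate an ideal $I$ with $\dim\C[[z]]/I\leq1$. Then near $0$, their common zero set $\mathcal Z$ has finite length and lies in finitely many smooth $1$--dimensional submanifolds.
\end{lemma}

\begin{proof}
We may assume that $0\in\mathcal Z$. The real linear forms in a nonmaximal prime of $\C[[z]]$ form a proper subspace. So after a real linear change of coordinates, no $z_i$ lies in a nonmaximal minimal prime of $I$. Then for each $i$, the ideal $I+(z_i)$ contains a power of the maximal ideal. By Nakayama's lemma, the same is true of $(f_1,\dots,f_N,z_i)$ in the ring $\mathcal E$ of germs of smooth real functions.

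The Malgrange preparation theorem \cite[Chapter IV, Theorem 3.6]{GG} says that a finite $\mathcal E$--module $\mathcal N$ with $\dim_\R\mathcal N/z_i\mathcal N<\infty$ is finite over the ring of smooth germs in $z_i$ alone. Apply it to $\mathcal N=\mathcal E/(f_1,\dots,f_N)$. By the Cayley--Hamilton theorem, for each $l\neq i$ the ideal $(f_1,\dots,f_N)$ contains a monic polynomial $P_{il}$ in $z_l$ whose coefficients are smooth functions of $z_i$. Let $Q$ be a small open cube around $0$ so that all $P_{il}$ are defined on $Q$ and vanish on $\mathcal Z\cap Q$. Then there is an $L$ so that $\mathcal Z\cap Q$ meets each hyperplane $\{z_i=\text{const}\}$ in at most $L$ points.

Since the $P_{1l}$ are monic, $\mathcal Z\cap Q$ is covered by the finitely many sets
\[
\big\{z\in Q\;\big|\;\partial_l^{r_l}P_{1l}=0\neq\partial_l^{r_l+1}P_{1l}\text{ for }l=2,\dots,k\big\},\qquad0\leq r_l<\deg P_{1l}.
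\]
By the implicit function theorem, these are smooth $1$--dimensional submanifolds. Split $\mathcal Z\cap Q$ into disjoint Borel subsets of them. On each one, arclength is at most $\sum_i|dz_i|$. By the area formula, the length of $\mathcal Z\cap Q$ is at most
\[
\sum_i\int\#\big(\mathcal Z\cap Q\cap\{z_i=\xi\}\big)\,d\xi\leq kL\operatorname{diam}Q.\qedhere
\]
\end{proof}

\section{The Global Argument}\label{global}

Let $\mathcal G(j,k,q)$ be the set of metrics $g$ on $M$ with $\mathrm{j}^q_pg\notin\mathcal B(j,k,q)$ for all $p\in M$. Define $\mathcal G^\circ(j,k,q)$ in the same way.

\begin{proposition}\label{thom}
If $E(j,k,q)>n$, then $\mathcal G(j,k,q)$ is $C^q$--open and $C^\infty$--dense. If $\Lambda$ is a closed manifold and $E(j,k,q)>n+\dim\Lambda$, then the smooth $\Lambda$--families that lie in $\mathcal G(j,k,q)$ form a $C^\infty$--open and dense set. The same holds for $E^\circ$ and $\mathcal G^\circ$.
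\end{proposition}

\begin{proof}
By Lemma \ref{count}, the real points of $\mathcal B(j,k,q)$ form a real algebraic set of codimension at least $E=E(j,k,q)$. Such a set is a finite union of smooth submanifolds of codimension at least $E$. By coordinate invariance, we obtain a closed subset of the bundle of $q$--jets of metrics on $M$ that is a countable union of submanifolds of codimension at least $E$. Avoiding a closed subset is a $C^q$--open condition. By Thom's transversality theorem \cite[Chapter II, Theorem 4.9]{GG}, the jet extensions of a dense set of metrics are transverse to all of these submanifolds. If $E>n$, they miss them. For families, use the same argument over $\Lambda\times M$; forgetting the derivatives in the $\Lambda$--directions is a submersion of jet spaces.
\end{proof}

It remains to evaluate $E$. For $j=2$ we have $N_{q-1}=q(q+1)/2$, $N_q=N_{q-1}+q+1$ and $N_{q+1}=N_{q-1}+2q+3$. Therefore
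\begin{equation}\label{E2}
E(2,k,q)=\frac{ck(q+1)(q-2)}2-\frac{(k-2)(q+2)(q-1)}2.
\end{equation}
Substituting $ck=n-1+(c-1)(k-1)$ and $k-2=n-3-(c-1)$ gives
\begin{align*}
E(2,k,q)&=q^2-(n-2)q-2+(c-1)\big(\omega+N_{q-1}-1\big),\\
E^\circ(2,k,q)&=\tfrac12\,q\,(q-2n+3)-2+(c-1)(\omega-1),
\end{align*}
where $\omega=(k-1)(q+1)(q-2)/2$. For $q\geq3$, the multiples of $c-1$ are nonnegative.

\begin{proof}[Proof of the ``if'' part of Theorem \ref{A}]
For all $k$ we have $E(2,k,n)\geq2n-2>n$. By Proposition \ref{thom}, $\bigcap_k\mathcal G(2,k,n)$ is open and dense in the $C^q$--topology for every $q\geq n$. By Proposition \ref{pointwise}, it is contained in $\mathcal F(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For all $k$ we have $E^\circ(2,k,2n)\geq3n-2>n$, and $E^\circ(2,k,q)\to\infty$ as $q\to\infty$. Now apply Propositions \ref{thom} and \ref{pointwise} as above.
\end{proof}

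\begin{proof}[Proof of Part 1 of Theorem \ref{B}]
Taking $S=\Sigma$, we see that the jet of a metric at a point of a totally geodesic $k$--dimensional submanifold is $(k,k)$--special. So $\mathcal G(k,k,q_k)\subset\mathcal T_k(M)$. By (\ref{E2}), $E(2,2,3)=4(n-2)>n$. For $k\geq3$,
\begin{align*}
E(k,k,2)&=c\left[\binom{k+1}2(k+1)-\binom{k+3}3+1\right]\\
&=\frac{ck(k^2-4)}3\geq\frac53(n-1)>n.
\end{align*}
In both cases Proposition \ref{thom} applies.
\end{proof}

\begin{remarknonum}
If $c\geq2$, then (\ref{E2}) gives $E(2,k,4)=5ck-9(k-2)>n$. So for submanifolds of codimension at least $2$, the generic property in Theorem \ref{A} already holds on a $C^4$--open and dense set. The growth of the threshold with $n$ is due to hypersurfaces.
\end{remarknonum}

\section{Creating Totally Geodesic Submanifolds}\label{creating}

\begin{proof}[Proof of Part 2 of Theorem \ref{B}]
Let $g$ be any metric and take normal coordinates at a point $p$. Then $g$ has the $1$--jet of the Euclidean metric. By (\ref{cutoff}), $g$ is a $C^1$--limit of metrics that are flat near $p$. This settles the case $q\leq1$, and only $k=q=2$ remains.

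Let $P=\operatorname{span}\{e_1,e_2\}$ maximize the sectional curvature at $p$, with $e_1,e_2$ orthonormal. Rotating $e_1$ or $e_2$ toward a vector $\mathbf n\perp P$ and differentiating gives
\[
R(\mathbf n,e_2,e_2,e_1)=R(\mathbf n,e_1,e_1,e_2)=0.
\]
Thus $R$ vanishes whenever three of its arguments lie in $P$ and the fourth is normal to $P$. Choose the normal coordinates $(s,y)$ so that $P=\{y=0\}$. The quadratic Taylor polynomial of $g$ is
\[
\hat g_x(X,X')=\langle X,X'\rangle-\tfrac13R(X,x,x,X').
\]
Hence $\hat g_{a\mu}=0$ and $\partial_\mu\hat g_{ab}=0$ along $P$. It follows that $\partial_\mu$ is normal to $P$ and that $\hat g(\hat\nabla_{\partial_a}\partial_b,\partial_\mu)=0$ along $P$. So $P$ is totally geodesic for $\hat g$. The metrics $g+\chi_\varepsilon(\hat g-g)$ agree with $\hat g$ near $p$, and by (\ref{cutoff}) they converge to $g$ in $C^2$.
\end{proof}

\begin{proof}[Proof of Part 3 of Theorem \ref{B}]
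Let $g_0$ be a metric that is flat near a point $p$. Consider the Fr\'echet space of smooth symmetric $2$--tensors $h$ that vanish to infinite order at $p$ and whose $g_0$--covariant derivatives of each order are bounded. Let $X$ be its open subset on which $\sup|h|_{g_0}<1$. For a compact set $K\subset M\setminus\{p\}$, let $X_K$ consist of the $h\in X$ so that, for all $k$, the $q_k$--jets of $g_0+h$ over $K$ lie outside $\mathcal B(k,k,q_k)$.

The set $X_K$ is open. To see that it is dense, approximate $g_0+h$ by a metric in $\bigcap_k\mathcal G(k,k,q_k)$, and multiply the difference by a fixed function that has compact support in $M\setminus\{p\}$ and equals $1$ near $K$. By Baire's theorem, some $h$ lies in every $X_K$. Then $g=g_0+h$ has no nontrivial totally geodesic submanifolds in $M\setminus\{p\}$, and hence none in $M$. On the other hand, the metrics $g-\chi_\varepsilon h$ are flat near $p$, and by (\ref{cutoff}) they converge to $g$ in $C^\infty$.
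\end{proof}

\section{The Local Construction}\label{construction}

In this section we prove the ``only if'' part of Theorem \ref{A}. Since $\mathcal F(M)\subset\mathcal T_2(M)$, the case $q\leq2$ follows from Part 2 of Theorem \ref{B}. The remaining cases are given by the next result.

\begin{proposition}\label{sharp}
Let $3\leq q\leq n-1$. There is a nonempty $C^q$--open set $\mathcal U$ of metrics on $M$ so that every $g\in\mathcal U$ is a $C^q$--limit of metrics that have a hypersurface whose geodesic points include a $2$--dimensional disk.
\end{proposition}

From now on $j=2$, $c=1$ and $m=n-3$. We work in a chart, with a model metric that depends on polynomials $\sigma^\alpha_{ab}$, $K_{ab}$, $A^\beta_{ab}$, $A^\beta_{a\alpha}$ in $s=(s_1,s_2)$ of degree $\leq n-2$. The first three are symmetric in $a,b$. Near the origin, set
\begin{align*}
(g_0)_{ab}&=\delta_{ab}+2t^\alpha\sigma^\alpha_{ab}-y^2K_{ab}-2yt^\beta A^\beta_{ab},\\
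(g_0)_{a\alpha}&=-2yt^\beta A^\beta_{a\alpha},
\end{align*}
and let all other components be Euclidean. Extend $g_0$ arbitrarily to $M$.

By (\ref{graph}), the graph $y=u(z)$ has
\[
\Pi_{il}=\partial_i\partial_lu-\tfrac12\partial_y(g_0)_{il}-\Gamma^{i'}_{il}\partial_{i'}u+O(|du|^2).
\]
Along $\{t=0,y=0\}$, the only symbols $\Gamma^{i'}_{il}$ that can be nonzero are $\Gamma^\alpha_{ab}=-\sigma^\alpha_{ab}$ and $\Gamma^b_{a\alpha}=\Gamma^b_{\alpha a}=\sigma^\alpha_{ab}$. Write $u$ as in (\ref{u}) and restrict $\Pi$ to the surface $t=\tau(s)$. The result is $0$ when $(u,\tau)=0$, and its linearization there has components
\begin{equation}\label{T}
\begin{aligned}
T_{ab}&=\partial_a\partial_b\eta+A^\beta_{ab}\tau^\beta+K_{ab}\eta+\sigma^\alpha_{ab}w_\alpha,\\
T_{a\alpha}&=\partial_aw_\alpha+A^\beta_{a\alpha}\tau^\beta-\sigma^\alpha_{ab}\partial_b\eta,
\end{aligned}
\end{equation}
and $T_{\alpha\beta}=C_{\alpha\beta}$. Our task is to choose $A,K,\sigma$ so that (\ref{T}) is surjective on $(n-2)$--jets.

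Let $H_d$ be the space of homogeneous polynomials of degree $d$ in $s$, with $H_{-1}=0$. For $d\geq-1$, let $V_d$ be the space of triples $(\eta,w,\tau)$ whose components lie in $H_{d+2}$, $H_{d+1}$ and $H_d$ respectively. For $e\geq0$, let $W_e$ be the space of arrays $(O_{ab},O_{a\alpha})$ with entries in $H_e$ and $O_{ab}=O_{ba}$. Let $W_e^{\tan}\subset W_e$ be the subspace on which all $O_{a\alpha}$ vanish. Then
\begin{equation}\label{dims}
\dim V_{-1}=m+2,\qquad\dim V_d-\dim W_d=m-2d\quad(d\geq0).
\end{equation}
Since $n-2=m+1$, the spaces
\[
V=\bigoplus_{d=-1}^{n-2}V_d\qquad\text{and}\qquad W=\bigoplus_{e=0}^{n-2}W_e
\]
have the same dimension. Discarding terms of degree $>n-2$, we regard (\ref{T}) as a linear map $T:V\to W$. It has the form
\[
T=L+(\text{terms that raise the degree}),
\]
where $L(V_{-1})=0$, $L(V_d)\subset W_d$, and $L$ depends only on $A(0)$.

We choose $A(0)$ so that $L$ splits into two chains of nearly equal length, modeled on the Kronecker blocks of a matrix pencil. Write $m=m_1+m_2$ with $m_2\leq m_1\leq m_2+1$. Label the $t$--variables by pairs $\alpha=(a,r)$ with $a\in\{1,2\}$ and $1\leq r\leq m_a$. In what follows $a$ is not summed, and $\bar a=3-a$. Set
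\[
w_{a,0}=\partial_a\eta,\qquad\tau_{a,0}=\tau_{a,m_a+1}=0.
\]
Write $O_{b;a,r}$ for $O_{b\alpha}$ if $\alpha=(a,r)$, and $O_{b;a,0}$ for $O_{ba}$. Choose $A(0)$ so that, for $0\leq r\leq m_a$,
\begin{equation}\label{L}
L_{a;a,r}=\partial_aw_{a,r}+\tau_{a,r+1},\qquad L_{\bar a;a,r}=\partial_{\bar a}w_{a,r}+\tau_{a,r}.
\end{equation}
This respects the required symmetry, because $L_{2;1,0}=\partial_1\partial_2\eta=L_{1;2,0}$.

\begin{lemma}\label{symbol}
\begin{enumerate}
\item If $d\geq0$ and $0\neq(\eta,w,\tau)\in V_d\cap\ker L$, then $d\leq m_2$ and the components of $\tau$ span $H_d$.
\item If $0\leq e\leq m_2$, then $L(V_e)=W_e$.
\item For all $e\geq0$, $L(V_e)+W_e^{\tan}=W_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d\geq0$, an element of $V_d\cap\ker L$ is determined by $\tau$. Cross-differentiating (\ref{L}) gives
\begin{equation}\label{cross}
\partial_{\bar a}\tau_{a,r+1}=\partial_a\tau_{a,r},\qquad0\leq r\leq m_a.
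\end{equation}
Fix $a$, and suppose that $\tau_{a,r}$ is the first nonzero member of the chain $\tau_{a,1},\dots,\tau_{a,m_a}$. Then $\partial_{\bar a}\tau_{a,r}=0$, so $\tau_{a,r}$ is a multiple of $s_a^d$. By (\ref{cross}) and induction, for $0\leq i\leq d$ the polynomial $\tau_{a,r+i}$ is nonzero and has degree exactly $i$ in $s_{\bar a}$. So these polynomials span $H_d$, and $r+d\leq m_a$. In particular $d\leq m_1-1\leq m_2$, which proves Part 1.

There are at most $\max\{m_a-d,0\}$ possible values of $r$, and for each of them $\tau_{a,r}$ is determined by one scalar. Hence $\dim(V_d\cap\ker L)\leq m-2d$ for $0\leq d\leq m_2$. Together with (\ref{dims}), this gives Part 2.

For Part 3, view $W_e$ as a sum of copies of $H_e$, one for each entry. The subspace $L(V_e)+W_e^{\tan}$ contains the copies labeled $(b;a,0)$. Suppose that it contains the copy $(a;a,r-1)$, where $1\leq r\leq m_a$. The variable $\tau_{a,r}$ enters only this entry and the entry $(\bar a;a,r)$, so the subspace contains the copy $(\bar a;a,r)$. The variable $w_{a,r}$ enters only the entries $(\bar a;a,r)$ and $(a;a,r)$, and $\partial_a:H_{e+1}\to H_e$ is onto. So the subspace also contains the copy $(a;a,r)$. Part 3 follows by induction on $r$.
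\end{proof}

\begin{lemma}\label{invertible}
There are $A,K,\sigma$, with $A(0)$ as above, so that $T:V\to W$ is an isomorphism.
\end{lemma}

\begin{proof}
The map $T$ depends affinely on $(A,K,\sigma)$. Keeping $A(0)$ fixed, choose these polynomials so that the rank of $T$ is as large as possible. Suppose that $T$ is not an isomorphism. Since $\dim V=\dim W$, there is a nonzero $v=(\eta,w,\tau)\in\ker T$ and a nonzero linear form $\lambda$ on $W$ that annihilates $T(V)$. Let $T'$ be the change in $T$ produced by a variation $(A',K',\sigma')$ with $A'(0)=0$. Then
\begin{equation}\label{maxrank}
\lambda(T'v)=0.
\end{equation}
Otherwise $T'v\notin T(V)$, and $T+\varepsilon T'$ would have larger rank than $T$ for small $\varepsilon\neq0$.

Let $v_d\in V_d$ be the lowest nonzero component of $v$, and let $e$ be the largest index for which $\lambda|_{W_e}\neq0$. Then $Lv_d=0$, and $\lambda$ annihilates $L(V_e)$. By Parts 1 and 2 of Lemma \ref{symbol},
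\[
d\leq m_2<e.
\]
We reach a contradiction by showing that $\lambda|_{W_e}=0$. Since $\lambda$ annihilates all terms of degree $>e$, only leading terms matter in (\ref{maxrank}).

\emph{Case 1: $d\geq0$.} Vary $A$ by arbitrary homogeneous polynomials of degree $e-d\geq1$. By Part 1 of Lemma \ref{symbol}, the $\tau$--components of $v_d$ span $H_d$. So the degree $e$ parts of the vectors $T'v$ fill $W_e$, and $\lambda|_{W_e}=0$.

\emph{Case 2: $d=-1$, and the linear part $\ell$ of $\eta$ is nonzero.} Vary $K$ by homogeneous polynomials of degree $e-1$. By (\ref{maxrank}), $\lambda$ annihilates $\ell\cdot W_{e-1}^{\tan}$. It also annihilates the Hessians of elements of $H_{e+2}$, since they lie in $L(V_e)$. These two subspaces span $W_e^{\tan}$. To see this, change coordinates linearly so that $\ell=s_2$, and reduce the Hessians of $s_1^{e+2}$, $s_1^{e+1}s_2$ and $s_1^es_2^2$ modulo $s_2$. By Part 3 of Lemma \ref{symbol}, $\lambda|_{W_e}=0$.

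\emph{Case 3: $d=-1$ and $\ell=0$.} Then $w(0)\neq0$. Vary $\sigma$ by homogeneous polynomials of degree $e$. Since $d\eta(0)=0$, the degree $e$ part of $T'v$ is $(\sigma'^{\,\alpha}_{ab}w_\alpha(0),0)$. These vectors fill $W_e^{\tan}$, and again $\lambda|_{W_e}=0$ by Part 3 of Lemma \ref{symbol}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $g_0$ be the model metric given by Lemma \ref{invertible}. Consider the vector space of pairs $(u,\tau)$, with $u$ as in (\ref{u}), $(\eta,w,\tau)\in V$ and $\deg C\leq n-2$. Note that $\tau(0)$ is now unrestricted. For a metric $g$ and small $(u,\tau)$, let $\Psi_g(u,\tau)$ be the $(q-1)$--jet at $s=0$ of
\[
s\longmapsto\Pi_{il}(s,\tau(s)),
\]
where $\Pi$ is the second fundamental form of the graph of $u$ with respect to $g$. By (\ref{graph}), $\Psi_g(u,\tau)$ is a smooth function of $(u,\tau)$ and of the $q$--jet of $g$ at the point
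\[
p=\big(0,\tau(0),u(0,\tau(0))\big).
\]

We have $\Psi_{g_0}(0)=0$. Since $q-1\leq n-2$, the differential of $\Psi_{g_0}$ at $0$ is onto, by Lemma \ref{invertible} and the equation $T_{\alpha\beta}=C_{\alpha\beta}$. So $\Psi_{g_0}$ maps a small closed ball $D$, centered at $0$ in a complement of the kernel of this differential, diffeomorphically onto a neighborhood of $0$. There is a $C^q$--neighborhood $\mathcal U$ of $g_0$ so that for $g\in\mathcal U$,
\[
\max_D|\Psi_g-\Psi_{g_0}|<\min_{\partial D}|\Psi_{g_0}|.
\]
By the homotopy invariance of the degree, $\Psi_g$ has a zero $(u,\tau)\in D$.

Fix such $g$ and $(u,\tau)$, and pass to the coordinates $(s,\,t-\tau(s),\,y-u(s,t))$, which we again call $(s,t,y)$. They are centered at $p$, and the hypersurface $\{y=0\}$ satisfies $\Pi_{il}(s,0)=O(|s|^q)$. Set
\[
h=2y\,\frac{\Pi_{il}(s,0)}{g^{yy}(s,0,0)}\,dz^i\otimes dz^l.
\]
The $q$--jet of $h$ at $p$ vanishes, so $g+\chi_\varepsilon h\to g$ in $C^q$ by (\ref{cutoff}). Since $h=0$ on $\{y=0\}$, Equation (\ref{linear}) shows that for the metric $g+\chi_\varepsilon h$, the second fundamental form of $\{y=0\}$ vanishes on a neighborhood of $p$ in the surface $\{t=0,y=0\}$.
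\end{proof}

A $2$--dimensional disk does not have locally finite length. So $\mathcal U$ is disjoint from the $C^q$--interior of $\mathcal F(M)$, and the proof of Theorem \ref{A} is complete.

\begin{thebibliography}{9}

\bibitem{Ba} C. B\"ar, \emph{Zero sets of solutions to semilinear elliptic systems of first order}, Invent. Math. \textbf{138} (1999), 183--202.

\bibitem{Br} R. Bryant, MathOverflow answer on the existence of totally geodesic hypersurfaces, as cited in \cite{EW}, \cite{LP} and \cite{MW}.

\bibitem{EW} H. M. El-Hasan and F. Wilhelm, \emph{Random 3-manifolds have no totally geodesic submanifolds}, arXiv:2404.01581.

\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable Mappings and Their Singularities}, Graduate Texts in Mathematics 14, Springer, 1973.

\bibitem{LP} A. Lytchak and A. Petrunin, \emph{About every convex set in any generic Riemannian manifold}, arXiv:2103.15189.

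\bibitem{Ma} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{MW} T. Murphy and F. Wilhelm, \emph{Random manifolds have no totally geodesic submanifolds}, arXiv:1703.09240.

\bibitem{Sp} M. Spivak, \emph{A Comprehensive Introduction to Differential Geometry}, Vol.~III, Publish or Perish.

\bibitem{Ts} K. Tsukada, \emph{Totally geodesic submanifolds of Riemannian manifolds and curvature-invariant subspaces}, Kodai Math. J. \textbf{19} (1996), 395--437.

\end{thebibliography}

\end{document}
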